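# Gauduchon metrics with cone singularities along normal crossing divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Gauduchon's conjecture for log-smooth klt pairs. On any compact complex manifold, and for arbitrary cone angles in $(0,2\pi)$ along a simple normal crossing divisor, there exist Gauduchon metrics with cone singularities, prescribed Aeppli class and prescribed Chern–Ricci curvature. We also show that the Hermitian Monge–Ampère equation attached to such a pair has a solution with cone singularities.

## 1. Introduction

Let $X$ be a connected compact complex manifold of dimension $n\ge2$, not assumed to be Kähler. Let $D=\sum(1-\beta_j)Y_j$ be a divisor with simple normal crossing support, where $0<\beta_j<1$. A Hermitian metric on $X_0=X\setminus\operatorname{Supp}D$ has *cone singularities along* $D$ if, in coordinates where $Y_j=(z_j=0)$ for $j\le d$, it is locally quasi-isometric to
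$$\sum_{j\le d}\frac{i\,dz_j\wedge d\bar z_j}{|z_j|^{2(1-\beta_j)}}+\sum_{j>d}i\,dz_j\wedge d\bar z_j .$$
We write $dd^c=i\partial\bar\partial$. We fix sections $s_j$ defining $Y_j$, and smooth metrics on $\mathcal O(Y_j)$ with curvature forms $\Theta_j$.

A Hermitian metric $\omega$ is *Gauduchon* if $dd^c(\omega^{n-1})=0$. Every compact complex manifold carries such metrics, and Gauduchon [Ga] conjectured that their volume form can be prescribed, as in the Calabi conjecture. This was proved by Székelyhidi, Tosatti and Weinkove [STW], who solved an equation proposed in [Po] and [TW19]. Our main result is the corresponding statement for the pair $(X,D)$.

**Theorem A (Main Theorem).** *Let $\omega_0$ be a Gauduchon metric on $X$, and let $f\in\mathscr C^\infty(X)$. There exist $b\in\mathbb R$ and a Gauduchon metric $\omega$ on $X_0$, with cone singularities along $D$, such that*
$$\omega^n=\frac{e^{f+b}\,\omega_0^n}{\prod|s_j|^{2(1-\beta_j)}} .$$
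*More precisely, if $\alpha_0$ is the model cone metric of section 3, then*
$$\omega^{n-1}=\omega_0^{n-1}+dd^cu\wedge\alpha_0^{n-2}+\operatorname{Re}\big(i\partial u\wedge\bar\partial\alpha_0^{n-2}\big),$$
*where $u\in\mathscr C^\infty(X_0)$ and $u$, $|\partial u|_{\alpha_0}$, $|dd^cu|_{\alpha_0}$ are bounded. As a current on $X$, $\omega^{n-1}$ is $dd^c$-closed and belongs to the Aeppli class of $\omega_0^{n-1}$.*

For Kähler metrics the analogous problem is well understood. After Donaldson's work [Do], a smooth divisor was treated by Brendle [Br] for $\beta<1/2$, and by Jeffres, Mazzeo and Rubinstein [JMR] in general. Normal crossings were treated by Campana, Guenancia and Păun [CGP] for $\beta_j\le1/2$, and by Guenancia and Păun [GP] for all angles.

Much less is known without the Kähler assumption. The singular Hermitian Monge–Ampère equation has continuous solutions [KN15] which are smooth on a Zariski open set [GL], but their behaviour near the singularities is recorded as an open problem in [DL, §7]. For the Gauduchon equation without its gradient term, a $\mathscr C^0$ estimate on smoothable varieties is obtained in [Ce]. To our knowledge, no second order estimate up to the divisor was available for either equation.

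Let us describe the proof. We replace $\alpha_0$ by the smooth metrics $\alpha_\varepsilon$ of [CGP], and look for estimates independent of $\varepsilon$. Those of [STW] depend on two-sided curvature bounds and on derivatives of the torsion, which are not uniform here. There are two main points.

- We estimate the Laplacian of $u$, instead of the largest eigenvalue used in [HMW] and [STW]. With this choice the concentrated curvature terms, including those produced by the gradient term, add up to an expression with a favourable sign. The remaining unbounded terms are absorbed by the auxiliary weight of [GP].
- The resulting bound depends on $\sup|\partial u|^2$, and the usual blow-up argument leads to products of cones instead of $\mathbb C^n$. We prove a Liouville theorem on these spaces, following the scheme of Dinew and Kołodziej [DK] with the heat flow in place of convolution.

The same computations settle the log-smooth case of the problem quoted from [DL].

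**Theorem B.** *Let $\omega_0$ be any Hermitian metric on $X$, let $f\in\mathscr C^\infty(X)$ and $\lambda\in\{0,1\}$. There exist $b\in\mathbb R$ and a continuous $\omega_0$-psh function $u$, smooth on $X_0$, such that*
$$(\omega_0+dd^cu)^n=\frac{e^{\lambda u+f+b}\,\omega_0^n}{\prod|s_j|^{2(1-\beta_j)}}$$
*and $\omega_0+dd^cu$ has cone singularities along $D$.*

In terms of the Chern–Ricci form $\operatorname{Ric}\omega=-dd^c\log\omega^n$, Theorem A has the following consequence.

**Theorem C.** *Let $\varrho$ be a smooth real form in the Bott–Chern class $-2\pi c_1(K_X+D)$. There is a Gauduchon metric with cone singularities along $D$ such that $\operatorname{Ric}\omega=\varrho+2\pi[D]$. A Gauduchon cone metric which is Chern–Ricci flat on $X_0$ exists if and only if this Bott–Chern class vanishes.*

## 2. A Laplacian estimate for the Gauduchon equation

In this section $\omega_0$ is a fixed Hermitian metric and $\alpha=\omega_0+dd^c\psi$ is a second smooth one. Norms, traces, determinants and $\Delta=\operatorname{tr}dd^c$ refer to $\alpha$. We identify real $(1,1)$-forms with Hermitian forms, and write $a(e)=a(e,\bar e)$.

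For a real $(n-1,n-1)$-form $\Upsilon$, let $*\Upsilon$ be the Hermitian form such that
$$\Upsilon|_{e^\perp}=(*\Upsilon)(e)\,\frac{\alpha^{n-1}}{n-1}\Big|_{e^\perp}$$
for every unit $(1,0)$-vector $e$. Thus $*(a\wedge\alpha^{n-2})=(\operatorname{tr}a)\alpha-a$. Since $d\alpha=d\omega_0$, the form appearing in Theorem A is
$$\Omega(u)=\omega_0^{n-1}+dd^cu\wedge\alpha^{n-2}+(n-2)\operatorname{Re}(i\partial u\wedge\bar\partial\omega_0)\wedge\alpha^{n-3}.\tag{1}$$
We put
$$g(u)=*\Omega(u)=*\omega_0^{n-1}+(\Delta u)\alpha-dd^cu+Z(u).$$
If $\omega_0\le C\alpha$, the gradient term satisfies
$$|Z(u)(e)|\le C\,\big|\partial u|_{e^\perp}\big|.\tag{2}$$
If $g(u)>0$, then $\Omega(u)=\omega^{n-1}$ for a unique metric $\omega$, and $\det g(u)=(n-1)^n(\omega^n/\alpha^n)^{n-1}$. We therefore study the equation
$$\log\det g(u)=F,\qquad g(u)>0.\tag{3}$$

Our hypotheses involve a smooth function $\Psi$ and, at each point $p$, the following data: holomorphic coordinates $w$, at most $n$ unit $(1,0)$-covectors $\theta_j$, and numbers $m_j,\kappa_j\ge0$. Vectors at $p$ are extended as constant fields in the coordinates $w$. We let $N_j$ be the unit vector dual to $\theta_j$, and for unit vectors $v,x$ we set
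$$\nu_j=i\theta_j\wedge\bar\theta_j,\qquad\tau=\alpha+\sum m_j^2\nu_j,\qquad M(v,x)=1+\sum m_j|\theta_j(v)||\theta_j(x)|.$$
Note that $M(v,x)^2\le C\min(\tau(v),\tau(x))$.

**Proposition 2.1.** *Assume that the following hold at every point, for all unit vectors, with uniform constants.*

1. *$\omega_0\le C\alpha$, $\ |\psi|+|\partial\psi|+|\Psi|+|F|\le C$, and $g(\psi)\ge\alpha/2$.*
2. *$T_{ka\bar b}:=\partial_k\alpha_{a\bar b}$ is skew-symmetric in $k,a$, and*
$$\partial_v\partial_{\bar v}\alpha(x,\bar y)=-\sum\kappa_j\nu_j(v)\nu_j(x,\bar y)+O\big(M(v,x)M(v,y)\big).$$
3. *If $\xi$ is one of $\omega_0,\partial\omega_0,\bar\partial\omega_0$, evaluated on vectors $x_a,\bar y_b$, then*
$$|\partial_v\xi|\le C\sum M(v,x_a),\qquad|\partial_v\partial_{\bar v}\xi|\le C\sum M(v,x_a)M(v,y_b).$$
4. *$\kappa_j|N_j|_{\omega_0}\le Cm_j^2$.*
5. *$dd^c\Psi\ge C^{-1}\tau-C\alpha$, and $i\partial\Psi\wedge\bar\partial\Psi\le r\tau+C(r)\alpha$ for every $r>0$.*
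6. *$|\partial F|^2\le C\operatorname{tr}\tau$ and $\Delta F\ge-C\operatorname{tr}\tau$.*

*Let $u=\psi+\varphi$ be a smooth solution of (3) with $-C\le\varphi\le0$. Then*
$$|dd^cu|\le C'K,\qquad K:=1+\sup_X|\partial u|^2,$$
*where $C'$ depends only on $(X,\omega_0)$ and on the constants above.*

We first fix some notation at a point $p$. After a linear change of $w$, we may assume that $\alpha$ is the identity and that $g=g(u)$ is diagonal, with entries $\mu_1\le\dots\le\mu_n$. Subscripts on functions denote ordinary derivatives in $w$. The tensor $T$ is bounded, since by skew-symmetry it is determined by $\partial\alpha=\partial\omega_0$. Put
$$\mathcal G=\sum_i\frac1{\mu_i},\qquad G^k=\sum_{i\ne k}\frac1{\mu_i},\qquad G(a)=\sum_kG^ka_{k\bar k}.$$
The linearized operator is $Lv=G(dd^cv)+\operatorname{tr}_gZ(v)$. We also write
$$S=\Delta u,\qquad q_k^2=\sum_l\big(|u_{kl}|^2+|u_{k\bar l}|^2\big),\qquad P=\sum_kG^kq_k^2 .$$

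**Lemma 2.2.** *There is a uniform constant $C$ with the following property. If $0<t\le1/C$ and $S\ge CK/t^2$ at $p$, then at this point*
$$L|\partial u|^2\ge\tfrac12P-CK\,G(\tau),\tag{4}$$
$$L\log S\ge-CG(\tau)-\frac Ct\Big(\mathcal G+\frac P{S^2}\Big)-\sum_kc_kG^k|\partial_k\log S|^2,\tag{5}$$
*for some numbers $c_k\in[0,1]$ satisfying $c_kG^k\le CtG^k+Ct^{-2}P/S^2$.*

*Proof.* We have $dd^cu=S\alpha-g+O(\sqrt K)$. Hence $\mu_n\le CS$ and $|dd^cu|\le CS$. The equation gives $\mu_1\le C$, so $u_{1\bar1}\ge S/2$. Consequently
$$G^k\ge G^1\ge\frac1{CS},\qquad P\ge\frac{G^1S^2}4,\qquad\operatorname{tr}\tau\le CS\,G(\tau),\qquad\operatorname{tr}\tau\le CP\,G(\tau).\tag{6}$$

Let $(\Omega_{i\bar j})$ be the matrix obtained from $\Omega(u)$ by the operator $*$ of the *Euclidean* metric in $w$. It agrees with $g$ at $p$, and near $p$ the equation reads
$$\log\det(\Omega_{i\bar j})=F+(n-1)\log\det(\alpha_{i\bar j}).\tag{7}$$
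Up to a constant factor, $\Omega_{i\bar j}$ is the coefficient of $\Omega(u)$ which omits $dw_j$ and $d\bar w_i$. In particular, $\Omega_{i\bar i}$ only involves components whose indices all differ from $i$.

*Step 1: first derivatives.* Put $e_k=q_k+\sqrt{K\tau_{k\bar k}}$. Differentiating (1) and using hypothesis 3, we obtain
$$\partial_l\Omega_{i\bar i}=\sum_{k\ne i}u_{k\bar kl}+O\Big(\sum_{k\ne i}e_k\Big),\tag{8}$$
and, for $k\ne a$ and $b\ne a$,
$$\partial_a\Omega_{k\bar a}=-u_{ak\bar a}+O\Big(S+\sum_{r\ne a}e_r\Big),\qquad\partial_k\Omega_{a\bar b}=-u_{ak\bar b}+O(S+e_k).\tag{9}$$
Neither $u_{aa}$ nor $\tau_{a\bar a}$ occurs in the first formula of (9), because $\Omega_{k\bar a}$ omits $dw_a$.

By (6), (7), (8) and hypothesis 6,
$$\Big|\sum_kG^ku_{k\bar kl}\Big|\le C\sqrt{P\,G(\tau)}+C\sqrt K\,G(\tau).$$
Moreover
$$\big|\partial_k|\partial u|^2\big|\le C(\sqrt K\,q_k+K),\tag{10}$$
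and hypothesis 2, together with $\kappa_j\ge0$, gives
$$\partial_k\partial_{\bar k}|\partial u|^2\ge q_k^2+2\operatorname{Re}\sum_lu_{k\bar kl}u_{\bar l}-C\sqrt K\,q_k-CK\tau_{k\bar k}.$$
By (2), $|\operatorname{tr}_gZ(v)|\le C\sum G^k|v_k|$ for any $v$. Inequality (4) now follows from the Cauchy–Schwarz inequality.

*Step 2: third order terms.* Set
$$\mathcal N=\sum_{i,j,l}\frac{|\partial_l\Omega_{i\bar j}|^2}{\mu_i\mu_j},\qquad\mathcal R=S\mathcal G+\frac{P+KG(\tau)}S,$$
$$\mathcal T=\sum_{a\ne k}\sum_b\frac{|u_{ak\bar b}|}{\mu_a}+\sum_{a,l}\frac1{\mu_a}\Big|\sum_{k\ne a}u_{k\bar kl}\Big|.$$
Let $y/\mu_a$ be any term of $\mathcal T$. By (8), (9) and $\mu_n\le CS$, we have $y^2/(\mu_aS)\le C(\mathcal N+\mathcal R)$. Therefore
$$\mathcal T\le C\sqrt{(\mathcal N+\mathcal R)\,\mathcal R}.\tag{11}$$

*Step 3: second derivatives.* Write $U=dd^cu$. When we expand $G(dd^cS)$, the terms with one derivative on $\alpha^{-1}$ and one on $U$ are
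$$-2\operatorname{Re}\sum G^kT_{ka\bar b}u_{b\bar a\bar k}.$$
Here $G^k=\mathcal G-1/\mu_k$, and the part with coefficient $\mathcal G$ vanishes by skew-symmetry. The rest is $O(\mathcal T)$. Hence
$$G(dd^cS)=\sum_{k,l}G^ku_{k\bar kl\bar l}+\sum_j\kappa_jG(\nu_j)U(N_j)+O\big(\mathcal T+SG(\tau)\big).\tag{12}$$

Next we expand $\sum_{i,l}\mu_i^{-1}\partial_l\partial_{\bar l}\Omega_{i\bar i}$ by the Leibniz rule. Let $\Omega^\nu$ denote the derivative of (1) when $\alpha$ varies in the direction $\nu$, with $u$ and $\omega_0$ fixed. The contributions are the following.

- Both derivatives on $U$ give $\sum G^ku_{k\bar kl\bar l}$.
- Both derivatives on $\partial u$ or $\bar\partial u$ give $\operatorname{tr}_gZ(S)+O(S\mathcal G)$.
- Both derivatives on the same factor $\alpha$ give $-\sum\kappa_j\operatorname{tr}_g(*\Omega^{\nu_j})+O(SG(\tau))$.
- One derivative on $U$ and one on $\alpha$ give
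$$2\operatorname{Re}\sum_{i,l}\mu_i^{-1}\sum_{k,r\ne i}\big(T_{lr\bar r}u_{k\bar k\bar l}-T_{lr\bar k}u_{k\bar r\bar l}\big).$$
In the second summand the terms with $l\ne i$ cancel by skew-symmetry, so the whole expression is $O(\mathcal T)$.
- Exactly one derivative on $\partial u$ or $\bar\partial u$ gives at most
$$C\sum_i\mu_i^{-1}\sum_{k,r\ne i}q_k\sqrt{\tau_{r\bar r}}\le C\big(P/S+SG(\tau)\big).$$
- The other terms are $O(SG(\tau))$ by hypothesis 3.

By (7), the total equals $\mathcal N+\Delta F-(n-1)\sum\kappa_j+O(\operatorname{tr}\tau)$. We combine this with (12) and with the identity $G(\nu_j)=\operatorname{tr}_g(\alpha-\nu_j)$. The result is
$$LS\ge\mathcal N+\sum_j\kappa_j\big[\operatorname{tr}_gB_j-(n-1)\big]-C\big(\mathcal T+P/S+SG(\tau)\big),\tag{13}$$
where $B_j=U(N_j)(\alpha-\nu_j)+*\Omega^{\nu_j}$.

*Step 4: the concentrated curvature.* We drop the index $j$. Let $g'$ be the Hermitian form which agrees with $g$ on $N^\perp$ and has $N$ in its kernel. The form $B$ also has $N$ in its kernel, because $\Omega^\nu$ is divisible by $\nu$.

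Let $e\perp N$ be a unit vector. To compute $g(e)$, we evaluate (1) on a unitary frame of $e^\perp$ containing $N$. A factor $\alpha$ which receives one of $N,\bar N$ must receive both, so there are three possibilities.

- Both vectors enter a factor $\alpha$. This contributes $(*\Omega^\nu)(e)$.
- Both enter $U$. This contributes $U(N)$.
- At least one enters $\omega_0$, $\partial\omega_0$ or $\bar\partial\omega_0$. This contributes $O(\sqrt K|N|_{\omega_0})$.

Thus $B\ge g'-C\sqrt K|N|_{\omega_0}(\alpha-\nu)$. A diagonal block of the inverse of a positive matrix dominates the inverse of the corresponding block, so $\operatorname{tr}_gg'\ge n-1$. By hypothesis 4, the sum over $j$ in (13) is at least $-C\sqrt K\,G(\tau)$. Together with (11), this yields
$$LS\ge(1-t)\mathcal N-Ct^{-1}\mathcal R-CSG(\tau).\tag{14}$$

*Step 5: conclusion.* Since $K/S^2\le t$, we have $t^{-1}\mathcal R/S\le t^{-1}(\mathcal G+P/S^2)+G(\tau)$.

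Suppose first that $\mu_1>t\mu_2$ or $\mu_n>(1+t)S$. In the former case $G^1\ge t\mathcal G/n$. In the latter, $|u_{n\bar n}|\ge tS/2$ and $G^n\ge\mathcal G/n$. Either way $\mathcal G\le Ct^{-2}P/S^2$, and (14) gives (5) with all $c_k=1$.

Otherwise, for $k\ge2$ we have $G^k/S\le(1+Ct)/(\mu_1\mu_k)$. By (8) and (9),
$$S_k=-\partial_1\Omega_{k\bar1}+\partial_k\Omega_{1\bar1}+O\Big(S+\sum_{r\ge2}e_r\Big).$$
As $\mu_1\le Ct^2S$, it follows that
$$\sum_{k\ge2}\frac{G^k|S_k|^2}S\le(1+Ct)\sum_{k\ge2}\Big(\frac{|\partial_1\Omega_{k\bar1}|^2}{\mu_1\mu_k}+\frac{|\partial_k\Omega_{1\bar1}|^2}{\mu_1^2}\Big)+\frac Ct\mathcal R\le(1+Ct)\mathcal N+\frac Ct\mathcal R .$$
Now (14) gives (5) with $c_1=1$ and $c_k=Ct$ for $k\ge2$. The bound on $c_1G^1$ is contained in (6). ∎

*Proof of Proposition 2.1.* Set $H=e^{-A\varphi}\ge1$. On $\{S>0\}$, consider
$$\Phi=\log S+\frac aK|\partial u|^2+B\Psi+H,$$
where $a,B,A$ are positive constants. The gradient term comes from [HMW]. The exponential term, and the pointwise choice of $t$ below, are as in [STW].

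Let $p$ be a maximum point of $\Phi$, and take $t=t_0/H(p)$. Assume that $S(p)\ge C_1K$, where $C_1$ will be chosen last. By hypotheses 1 and 5,
$$L\varphi=n-\operatorname{tr}_gg(\psi)\le n-\tfrac12\mathcal G,\qquad L\Psi\ge C^{-1}G(\tau)-C\mathcal G .$$
From $d\Phi(p)=0$, (10) and hypothesis 5, we get
$$\sum c_kG^k|\partial_k\log S|^2\le Ca^2\frac PK+G(\tau)+C_B\mathcal G+CA^2H^2\Big(t\sum G^k|\varphi_k|^2+\frac{KP}{t^2S^2}\Big).$$
Lemma 2.2 therefore gives
$$\begin{aligned}0\ge L\Phi\ge{}&\Big(\frac a2-Ca^2-\frac{CA^2H^2}{t^2C_1^2}\Big)\frac PK+\Big(\frac BC-C\Big)G(\tau)\\&+A^2H(1-Ct_0)\sum G^k|\varphi_k|^2+\Big(\frac{AH}2-\frac{CH}{t_0}-C_B\Big)\mathcal G-nAH .\end{aligned}$$
We choose $a$ and $t_0$ small, then $B$, $A$ and $C_1$ large, in this order. The first three terms become nonnegative, and the coefficient of $\mathcal G$ is at least $AH/4$. Hence $\mathcal G\le4n$.

Since $\det g$ is bounded, $g$ is then bounded at $p$, so $S(p)\le C\sqrt K$. This is impossible for large $C_1$. Thus $S(p)\le C_1K$, and so $S\le CK$ on $X$. The positivity of $g$ then bounds all of $dd^cu$. ∎

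## 3. The approximating metrics

We use the regularization of [CGP, §3]. For $\beta>0$ and $\varepsilon\in[0,1]$, set
$$\chi_\beta(y)=\frac1\beta\int_0^y\frac{(\varepsilon^2+r)^\beta-\varepsilon^{2\beta}}r\,dr,\qquad\rho_j^2=\varepsilon^2+|s_j|^2 .$$
For $\beta\le1$ we have $0\le\chi_\beta'(y)\le\beta^{-1}(\varepsilon^2+y)^{\beta-1}$, and
$$dd^c\chi_\beta(|s_j|^2)=\rho_j^{2\beta-2}\,i\langle D's_j,D's_j\rangle-\beta^{-1}(\rho_j^{2\beta}-\varepsilon^{2\beta})\Theta_j.\tag{15}$$
With $\delta=\frac12\min_j\min(\beta_j,1-\beta_j)$ and a small constant $c>0$, we define
$$\psi_\varepsilon=c\sum\chi_{\beta_j}(|s_j|^2),\qquad\alpha_\varepsilon=\omega_0+dd^c\psi_\varepsilon,\qquad\Psi_\varepsilon=\sum\chi_\delta(|s_j|^2).$$
The function $\Psi_\varepsilon$ is the weight introduced in [GP]. The metric $\alpha_0$ has cone singularities along $D$. In a chart adapted to $D$, the metric $\alpha_\varepsilon$ is uniformly equivalent to the product metric
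$$\eta=\sum_a\Lambda_a\,i\,dz_a\wedge d\bar z_a,\qquad\Lambda_a=\begin{cases}c\,(\varepsilon^2+|z_a|^2)^{\beta_a-1}&(a\le d),\\1&(a>d).\end{cases}$$
Hence the functions
$$f_\varepsilon=f+\log\frac{\omega_0^n}{\alpha_\varepsilon^n\prod\rho_j^{2-2\beta_j}},\qquad F_\varepsilon=(n-1)f_\varepsilon+n\log(n-1)$$
are uniformly bounded. So are $\psi_\varepsilon$ and $\Psi_\varepsilon$.

**Lemma 3.1.** *If $c$ is small enough, then $g(\psi_\varepsilon)\ge\alpha_\varepsilon/2$ for all $\varepsilon\in(0,1]$.*

*Proof.* Let $\alpha'=\omega_0+c\sum\rho_j^{2\beta_j-2}i\langle D's_j,D's_j\rangle$. Then $\alpha_\varepsilon=\alpha'+O(c)\,\omega_0$ and $|\partial\psi_\varepsilon|_{\alpha'}=O(\sqrt c)$. Thus
$$\Omega(\psi_\varepsilon)\ge\omega_0^{n-1}+(\alpha'-\omega_0)\wedge\alpha'^{\,n-2}-C\sqrt c\;\alpha'^{\,n-1}.$$
Let $x_k\in(0,1]$ be the eigenvalues of $\omega_0$ with respect to $\alpha'$. After applying the operator $*$ of $\alpha'$, the sum of the first two terms has eigenvalues
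$$(n-1)\prod_{k\ne i}x_k+\sum_{k\ne i}(1-x_k)\ge1 .$$
The lemma follows. ∎

We fix such a $c$. Hypothesis 1 of Proposition 2.1 then holds uniformly in $\varepsilon$.

## 4. Curvature and torsion of the approximating metrics

We now verify hypotheses 2 to 6 for $\alpha=\alpha_\varepsilon$, $\Psi=\Psi_\varepsilon$ and $F=F_\varepsilon$.

### 4.1. Comparison with the product metric

Fix $p\in X$. By [CGP, §4.1], there are coordinates $z$ near $p$ such that $|s_j|^2=|z_j|^2e^{-h_j}$ for $j\le d$, with $h_j(p)=0$ and $dh_j(p)=0$. The derivatives of the $h_j$ and of the coordinates are bounded independently of $p$, and the other components of $D$ stay at a definite distance.

We rescale by $\zeta_a=\Lambda_a(p)^{1/2}(z_a-z_a(p))$. For $a\le d$ we set, at $p$,
$$\sigma_a=\rho_a^{2\delta},\quad m_a=\rho_a^{\delta-\beta_a},\quad\gamma_a=\frac{\partial\log\Lambda_a}{\partial\zeta_a},\quad k_a=-\frac{\partial^2\log\Lambda_a}{\partial\zeta_a\partial\bar\zeta_a}=\frac{(1-\beta_a)\varepsilon^2}{c\,\rho_a^{2+2\beta_a}} .$$
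For $a>d$ we set $\sigma_a=1$ and $m_a=\gamma_a=k_a=0$. Then
$$k_a\ge0,\qquad(|\gamma_a|^2+k_a)\sigma_a\le Cm_a^2,\qquad|\partial/\partial\zeta_a|_{\omega_0}\le C\sigma_a.\tag{16}$$

**Lemma 4.1.** *Let $E=\alpha-\eta$. In the coordinates $\zeta$, at $p$, the coefficient $E_{a\bar b}$ and its first derivatives are $O(\min(\sigma_a,\sigma_b))$, and its second derivatives are $O(1)$.*

*Proof.* By (15), $E$ is a sum of terms of three kinds.

The first kind consists of forms with uniformly smooth coefficients in $z$, possibly multiplied by $\rho_j^{2\beta_j}$. This factor has bounded $\zeta$-derivatives up to order two at $p$, so the claim follows from the last inequality in (16).

The second kind consists of the cross terms $c\,\rho_j^{2\beta_j-2}e^{-h_j}z_j\,\partial h_j\wedge d\bar z_j$ and their conjugates. The $(a,\bar j)$ coefficient is a product of two factors. One is $O(\rho_j^{\beta_j})$ and has bounded first derivatives. The other is $\partial h_j/\partial\zeta_a$, which vanishes at $p$ and has derivatives $O(\sigma_a)$. Since $\rho_j^{\beta_j}\le C\sigma_j$, the claim holds.

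The third kind consists of the terms
$$(c\,\rho_j^{2\beta_j-2}e^{-h_j}-\Lambda_j)\,dz_j\wedge d\bar z_j\qquad\text{and}\qquad c\,\rho_j^{2\beta_j-2}|s_j|^2\,\partial h_j\wedge\bar\partial h_j .$$
Their coefficients in $\zeta$ are bounded smooth multiples of $h_j$, or of a product of two first derivatives of $h_j$. They therefore vanish to second order at $p$, with bounded second derivatives there. ∎

Since $\alpha$ and $\eta$ are uniformly equivalent, the lemma also gives
$$\alpha^{a\bar b}(p)=\delta_{ab}+O(\min(\sigma_a,\sigma_b)).\tag{17}$$

### 4.2. The curvature

The Chern curvature of $\alpha$ is
$$R_{k\bar la\bar b}=-\partial_k\partial_{\bar l}\alpha_{a\bar b}+\alpha^{q\bar r}\,\partial_k\alpha_{a\bar r}\,\partial_{\bar l}\alpha_{q\bar b},$$
and at $p$ we have $\partial_k\alpha_{a\bar r}=\delta_{ka}\delta_{ar}\gamma_a+\partial_kE_{a\bar r}$.

By (16) and (17), the term quadratic in $\gamma$ is $\delta_{ka}\delta_{lb}\big(\delta_{ab}|\gamma_a|^2+O(m_am_b)\big)$. One term linear in $\gamma$ is
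$$\delta_{ka}\gamma_a\alpha^{q\bar a}\partial_{\bar l}E_{q\bar b}=\delta_{ka}\,O(|\gamma_a|\sigma_a)=\delta_{ka}\,O(m_a),$$
and the other is symmetric to it. Therefore
$$R_{k\bar la\bar b}=\delta_{ka}\delta_{lb}\delta_{ab}\,k_a+O\big((1+\delta_{ka}m_a)(1+\delta_{lb}m_b)\big).\tag{18}$$

For $j\le d$ we take $\theta_j=d\zeta_j/|d\zeta_j|$ and $\kappa_j=k_j|d\zeta_j|^4$. By (16) and (17), $|N_j|_{\omega_0}\le C\sigma_j$. This gives hypothesis 4.

### 4.3. The coordinates $w$

Let $\Gamma^q_{ka}=\alpha^{q\bar r}\partial_k\alpha_{a\bar r}(p)$, and set $w_q=\zeta_q+\frac12\sum\Gamma^q_{ka}\zeta_k\zeta_a$. This standard change of coordinates removes the symmetric part of $\partial_k\alpha_{a\bar b}$. What remains is skew-symmetric and bounded. In the coordinates $w$ we thus have $\partial\bar\partial\alpha=-R+O(1)$, and (18) gives hypothesis 2.

Let $x$ be a vector field which is constant in $w$. It is holomorphic, and its derivative in the direction $v$, computed in the coordinates $\zeta$, is
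$$-\sum_{a,q}\gamma_av_ax_a\,\alpha^{q\bar a}\frac\partial{\partial\zeta_q}+O(1).$$
By (16) and (17), the $\omega_0$-norm of this vector is at most $CM(v,x)$. The forms $\omega_0,\partial\omega_0,\bar\partial\omega_0$ are uniformly smooth in $z$, so the Leibniz rule gives hypothesis 3.

### 4.4. Estimating $\Psi_\varepsilon$ and $F_\varepsilon$

Formula (15) gives $dd^c\Psi_\varepsilon\ge C^{-1}\tau-C\alpha$. The bound on $\chi_\delta'$ gives
$$i\partial\Psi_\varepsilon\wedge\bar\partial\Psi_\varepsilon\le C\alpha+C\sum\sigma_jm_j^2\nu_j .$$
Given $r>0$, either $C\sigma_j\le r$ or $m_j\le C(r)$. This proves hypothesis 5.

The function $\log\big(\rho_j^2/(\varepsilon^2+|z_j|^2)\big)$ is a bounded smooth multiple of $h_j$. Hence $f_\varepsilon=-\log(\alpha^n/\eta^n)$, up to a function with bounded first and second derivatives at $p$. By Lemma 4.1 and (18),
$$\frac\partial{\partial\zeta_a}\log\frac{\alpha^n}{\eta^n}=\gamma_a(\alpha^{a\bar a}-1)+O(1),\qquad\Delta\log\frac{\alpha^n}{\eta^n}=\sum k_j\alpha^{j\bar j}(1-\alpha^{j\bar j})+O(\operatorname{tr}\tau).$$
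Hypothesis 6 now follows from (16) and (17).

## 5. Uniform estimates: proof of the Main Theorem

We consider a smooth solution $u=\psi_\varepsilon+\varphi$ of
$$\log\det g(u)=F_\varepsilon+(n-1)b,\qquad g(u)>0,\qquad\sup_X\varphi=0.\tag{$\star_\varepsilon$}$$

### 5.1. $\mathscr C^0$ estimates

We have $g(u)\le g(\psi_\varepsilon)$ at a maximum of $\varphi$, and the reverse inequality at a minimum. Thus $|b|\le C$.

The inequality $\operatorname{tr}g(u)>0$ and the boundedness of the torsion give
$$\Delta_{\rm Riem}\varphi+\langle W,\nabla\varphi\rangle\ge-C$$
for a uniformly bounded vector field $W$. The maps $z_j\mapsto(\varepsilon^2+|z_j|^2)^{(\beta_j-1)/2}z_j$ provide a finite atlas of uniformly bi-Lipschitz charts for $(X,\alpha_\varepsilon)$. We apply the weak Harnack inequality [GT, Theorem 8.18] to $-\varphi$, along chains of balls starting at a maximum point of $\varphi$. This gives
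$$\int_X|\varphi|\,\omega_0^n\le C.\tag{19}$$

To bound $\inf\varphi$ we use an auxiliary Monge–Ampère equation, as in Guo–Phong [GuP]. Let $\mathbb B$ be a unit coordinate ball centred at a minimum point of $\varphi$, and put $V=\overline{\mathbb B}\cap\{\varphi\le\inf\varphi+1\}$. Let $f_1$ be a smooth function with $0<f_1\le1$ and $f_1=1$ on $V$. Let $v$ be the smooth psh solution of
$$(dd^cv)^n=f_1\alpha_\varepsilon^n,\qquad v|_{\partial\mathbb B}=0 .$$
By Kołodziej's estimate [Ko], for any $q>1$, $\sup|v|^n$ is at most a constant times the $L^q$ norm of the density. The densities of $\alpha_\varepsilon^n$ are bounded in some $L^{q'}$ with $q'>1$. So, given $\Lambda>0$, we can arrange $|v|\le1/\Lambda$ as soon as the Lebesgue measure of $V$ is smaller than a constant depending only on $\Lambda$.

Suppose that this is the case, and let $\tilde v=a(e^{\Lambda v}-1)-2a|z|^2$ with $0<a<1$. The function $\varphi-\tilde v$ is at most $\inf\varphi+a$ at the centre, and at least $\inf\varphi+2a$ on $\partial\mathbb B$. Its minimum is therefore attained at an interior point of $\mathbb B$ belonging to $V$. At that point $g(u)\ge g(\psi_\varepsilon+\tilde v)$. By (2), for every unit vector $e$,
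$$g(u)(e)\ge\tfrac12-Ca+ae^{\Lambda v}\Big(\Lambda\operatorname{tr}_{e^\perp}dd^cv+\Lambda^2\big|\partial v|_{e^\perp}\big|^2-C\Lambda\big|\partial v|_{e^\perp}\big|\Big).$$
For a small $a$ independent of $\Lambda$, the right-hand side is at least $\frac13a\Lambda\operatorname{tr}_{e^\perp}dd^cv$. The arithmetic–geometric mean inequality gives $\det g(u)\ge(a\Lambda/3)^n$, which is false for large $\Lambda$.

The measure of $V$ is thus bounded from below, and (19) yields $|\varphi|\le C$.

### 5.2. Laplacian estimates

By sections 3 and 4, Proposition 2.1 now applies uniformly in $\varepsilon$:
$$|dd^cu|_{\alpha_\varepsilon}\le C\big(1+\sup|\partial u|^2_{\alpha_\varepsilon}\big).\tag{20}$$

### 5.3. A Liouville theorem on products of cones

For a real $(1,1)$-form $A$, let $\mu(A)$ be the least trace of $A$ on a complex hyperplane. The function $\mu$ is concave, homogeneous, increasing and unitarily invariant. The flat case of the next statement is due to Tosatti and Weinkove [TW17], after [DK].

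**Proposition 5.1.** *Fix $\beta_1,\dots,\beta_n\in(0,1]$. Let $M_k$ be $\mathbb C^n$ with the metric $\sum_i(a_{k,i}^2+|z_i|^2)^{\beta_i-1}|dz_i|^2$, where $a_{k,i}>0$. Let $v_k\in\mathscr C_c^\infty(M_k)$ satisfy*
$$|v_k|+|\partial v_k|+|dd^cv_k|\le C,\qquad\sup|\mu(dd^cv_k)|\to0 .$$
*Then $\sup|\partial v_k|\to0$.*

*Proof.* We begin with three facts about the manifolds $M_k$, which have nonnegative sectional curvature.

*Limits.* For any choice of base points, a subsequence converges to a product of planes, rounded cones and flat cones. The convergence is smooth on the regular part, which is connected. Along a further subsequence, $v_k$ converges locally uniformly, and in $\mathscr C^1_{\rm loc}$ on the regular part.

*Cut-offs.* Each factor has cut-off functions on balls of radius $R\ge1$ whose gradient and Laplacian are $O(1/R)$ [CC, Theorem 6.33]. Their product has gradient and complex Hessian $O(1/R)$. Multiplying $v_k$ by such products, with $R_k\to\infty$, preserves the hypotheses.

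*Heat flow.* The Hodge heat flow $e^{s\Delta}$ commutes with $dd^c$; compare [NT]. On $(1,1)$-forms it reads
$$(\partial_s-\Delta)A=\tfrac14\sum_ik_i\,(J_iAJ_i-A).$$
Here $\Delta$ is the rough Laplacian, $k_i\ge0$ is the curvature of the $i$-th factor, and $J_i$ changes the sign of the $i$-th component. By concavity and invariance, $\mu$ does not decrease in the direction $J_iAJ_i-A$. The maximum principle gives
$$\mu(e^{s\Delta}A)\ge e^{s\Delta}\mu(A).\tag{21}$$
In the same way, the flow preserves semipositivity.

It is enough to show that every pointed limit $v$ of the $v_k$ is constant. Indeed, when $\operatorname{Ric}\ge0$ one has the interior estimate
$$|\partial v_k|(x)\le C\big(r^{-1}\operatorname{osc}_{B(x,r)}v_k+r\sup|\Delta v_k|\big).$$

Suppose that some limit $v$ is not constant. After a positive affine change, $\inf v=0$ and $\sup v=1$. After cutting off at slowly growing radii, $-o(1)\le v_k\le1+o(1)$ on all of $M_k$. Set
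$$w_k=e^{t\Delta}(v_k^2),\qquad Q_{k,s}=e^{s\Delta}(i\partial v_k\wedge\bar\partial v_k)\ge0 .$$
Since $dd^c(v_k^2)=2v_k\,dd^cv_k+2Q_{k,0}$, inequality (21) gives
$$\mu(dd^cw_k)\ge2\mu(Q_{k,t})-o(1).\tag{22}$$
We also have $\Delta(v_k^2)\ge-o(1)$, so $w_k\ge v_k^2-o(1)$ for fixed $t$. Moreover $|\nabla w_k|\le C/\sqrt t$. Comparing a point where $v^2>7/8$ with one where $v<1/4$, we can fix $t$ so large that $w_k-v_k>1/2$ at some point $y_k$, for all large $k$.

Let $x_k$ maximize $w_k-v_k-k^{-1}d(y_k,\cdot)^2$. By Hessian comparison, $dd^cv_k\ge dd^cw_k-C/k$ at $x_k$. With (22), we obtain
$$(w_k-v_k)(x_k)>\tfrac12,\qquad\mu(Q_{k,t})(x_k)\to0.\tag{23}$$

Now take a limit $(M',v')$ based at $x_k$. On the regular part of $M'$, the forms $Q_{k,s}$ subconverge to a semipositive solution $Q_s$ of the heat equation, with $Q_0=i\partial v'\wedge\bar\partial v'$. By (21), (23) and the lower heat kernel bound of [LY], we have $\mu(Q_s)=0$ for $0<s<t$. This means that $Q_s$ has rank at most one.

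If $v'$ is not constant, then $\operatorname{tr}Q_s>0$ for $s>0$, so the rank is exactly one. By Hamilton's strong maximum principle [Ha, Lemma 8.2], the kernel of $Q_s$ is parallel and independent of $s$. Hence $\partial v'$ takes values in a parallel complex line.

For each factor of $M'$ other than a plane, the holonomy group contains a nontrivial rotation of that factor alone. The line is therefore either the cotangent line of one such factor, or a constant line in the Euclidean factor. In both cases $v'$ is a bounded subharmonic function of one variable in $\mathbb C$ or $\mathbb C^*$, and so it is constant after all.

Thus $v'\equiv c'$ for some $c'\in[0,1]$. The upper heat kernel bound gives $(w_k-v_k)(x_k)\to c'^2-c'\le0$, which contradicts (23). ∎

### 5.4. Gradient estimates

Suppose that $u_k$ solves $(\star_{\varepsilon_k})$ and that $K_k=\sup|\partial u_k|^2\to\infty$. Let the supremum be attained at $p_k$, and assume that $p_k\to p$ and that $\varepsilon_k$ converges.

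If $\varepsilon_k\to0$, use the coordinates $z$ of section 4.1 at $p$, keeping only the components of $D$ through $p$. By (15), after a linear change of the other coordinates, $\alpha_{\varepsilon_k}=(1+o(1))\eta$ on any neighbourhoods shrinking to $p$. If $\lim\varepsilon_k>0$, the same holds with a flat metric $\eta$.

The rescaled metrics $K_k\eta$ are of the type considered in Proposition 5.1. Choose $R_k\to\infty$ with $R_k=o(\sqrt{K_k})$. On the rescaled balls of radius $R_k$ about $p_k$, the functions $u_k$, their gradients and their complex Hessians are bounded, by section 5.1 and (20).

Before rescaling we have $\mu(dd^cu_k)=\mu_1+O(\sqrt{K_k})$, with $0<\mu_1\le C$. After rescaling, $\mu(dd^cu_k)$ therefore tends to zero uniformly. We multiply $u_k$ by the cut-offs above and apply Proposition 5.1. This contradicts the fact that the rescaled gradient at $p_k$ has norm tending to $1$.

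We conclude that, uniformly in $\varepsilon$,
$$|u|+|\partial u|_{\alpha_\varepsilon}+|dd^cu|_{\alpha_\varepsilon}\le C,\qquad C^{-1}\alpha_\varepsilon\le g(u)\le C\alpha_\varepsilon.\tag{24}$$

### 5.5. Higher order estimates and conclusion

The interior estimate of [TWWY] bounds the $\mathscr C^{2,\gamma}$ norm of a solution of (3), for some $\gamma>0$, in terms of bounds on $u$, on $\Delta u$ and on the smooth data. Schauder theory then bounds all derivatives. These bounds are global for fixed $\varepsilon>0$, and they are uniform in $\varepsilon$ on compact subsets of $X_0$.

To solve $(\star_\varepsilon)$ for fixed $\varepsilon>0$, replace $F_\varepsilon$ by $sF_\varepsilon+(1-s)\log\det g(\psi_\varepsilon)$ with $s\in[0,1]$. For $s=0$ we have the solution $\varphi=0$, $b=0$.

The elliptic operator $L$ has index zero. By the maximum principle its kernel consists of the constants, and its range contains no nonzero constant. So the set of solvable $s$ is open. It is also closed: the new right-hand sides satisfy hypotheses 1 and 6 with constants depending on $\varepsilon$, so all the preceding estimates apply.

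Let $(u_\varepsilon,b_\varepsilon)$ be the solution for $s=1$, and define $\omega_\varepsilon$ by $\omega_\varepsilon^{n-1}=\Omega(u_\varepsilon)$. Then
$$\omega_\varepsilon^n=\frac{e^{f+b_\varepsilon}\omega_0^n}{\prod\rho_j^{2-2\beta_j}},\qquad\omega_\varepsilon^{n-1}=\omega_0^{n-1}+\partial\Upsilon_\varepsilon+\overline{\partial\Upsilon_\varepsilon},\qquad\Upsilon_\varepsilon=\tfrac i2\,\bar\partial u_\varepsilon\wedge\alpha_\varepsilon^{n-2}.$$
By (24), $\omega_\varepsilon$ is uniformly equivalent to $\alpha_\varepsilon$. Along a sequence $\varepsilon\to0$, it converges smoothly on $X_0$ to a metric $\omega$ which has cone singularities and the required volume form.

The coefficients of $\omega_\varepsilon^{n-1}$ and of $\Upsilon_\varepsilon$ are dominated by the integrable function $C\prod|s_j|^{2\beta_j-2}$. The second identity therefore passes to the limit in the sense of currents on $X$. This proves Theorem A. ∎

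## 6. The Hermitian Monge–Ampère equation

We prove Theorem B. Sections 3 and 4 did not use the Gauduchon condition on $\omega_0$. For $\varepsilon>0$, the equation
$$\omega^n=e^{\lambda u+f_\varepsilon+b}\alpha_\varepsilon^n,\qquad\omega=\omega_0+dd^cu=\alpha_\varepsilon+dd^c\varphi>0,$$
has a smooth solution $u=\psi_\varepsilon+\varphi$. This is due to Cherrier [Ch] for $\lambda=1$, with $b=0$, and to Tosatti–Weinkove [TW10] for $\lambda=0$, with $\sup\varphi=0$.

If $\lambda=1$, the maximum principle bounds $\varphi$. If $\lambda=0$, the argument of section 5.1 applies: we have $\Delta\varphi\ge-n$, and $\omega\ge\frac13a\Lambda\,dd^cv$ at the contact point. Thus $F=\lambda u+f_\varepsilon+b$ is bounded, and $\Delta F\ge-C\operatorname{tr}\tau$.

In this section we put $S=\operatorname{tr}_\alpha\omega$, $G=\operatorname{tr}_\omega$, $\mathcal G=G(\alpha)$ and $L=G\circ dd^c$. Note that $S\ge1/C$. We use the coordinates $w$, chosen so that $\omega$ is diagonal with entries $\lambda_k$. By hypothesis 3,
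$$\partial_k\omega_{a\bar b}-\partial_a\omega_{k\bar b}=O(1),\qquad\partial_k\partial_{\bar k}\omega_{l\bar l}-\partial_l\partial_{\bar l}\omega_{k\bar k}=O(\tau_{k\bar k}).$$
Set $\mathcal N=\sum|\partial_l\omega_{k\bar b}|^2/(\lambda_k\lambda_b)$. Differentiating the equation twice and using hypothesis 2, we get
$$LS\ge\mathcal N+\sum_j\kappa_j\big[G(\nu_j)\,\omega(N_j)-1\big]-C\sqrt{\mathcal NS\mathcal G}-CSG(\tau).$$
The bracket is nonnegative by the Cauchy–Schwarz inequality. Since $S_k=\sum_l\partial_l\omega_{k\bar l}+O(S)$, for $t\in(0,1)$ we also have
$$\sum_k\frac{|S_k|^2}{\lambda_kS}\le(1+t)\mathcal N+\frac CtS\mathcal G .$$
Hence
$$L\log S\ge-CG(\tau)-\frac Ct\mathcal G-Ct\sum_k\frac{|\partial_k\log S|^2}{\lambda_k}.$$

As $L\varphi=n-\mathcal G$, the proof of Proposition 2.1 applies to $\log S+B\Psi_\varepsilon+e^{-A\varphi}$, with no gradient term. It gives $\mathcal G\le4n$ at a maximum point. Therefore $S\le C$ on $X$, and $C^{-1}\alpha_\varepsilon\le\omega\le C\alpha_\varepsilon$.

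Since $\Delta u$ is bounded, the functions $u$ are uniformly Hölder continuous in the charts of section 5.1. By [TWWY], a subsequence converges smoothly on $X_0$, and we may assume that it converges uniformly on $X$. The limit has the required properties. ∎

The density is bounded from below, so the normalized continuous solution is unique, by [KN19] for $\lambda=0$ and by [Ng] for $\lambda=1$. Theorem B thus describes the weak solution given by pluripotential theory.

## 7. Metrics with prescribed Chern–Ricci curvature

We prove Theorem C. By assumption,
$$\varrho=\operatorname{Ric}\omega_0-\sum(1-\beta_j)\Theta_j-dd^cf$$
for some smooth $f$. By the Poincaré–Lelong formula, the metric given by Theorem A satisfies $\operatorname{Ric}\omega=\varrho+2\pi[D]$. If the Bott–Chern class vanishes, we may take $\varrho=0$.

Conversely, let $\omega$ be a cone metric which is Chern–Ricci flat on $X_0$. The function $h=\log\big(\omega^n\prod|s_j|^{2-2\beta_j}/\omega_0^n\big)$ is bounded, and on $X_0$ it satisfies
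$$dd^ch=\operatorname{Ric}\omega_0-\sum(1-\beta_j)\Theta_j .$$
Bounded pluriharmonic functions extend across divisors, so $h$ is smooth on $X$. The Bott–Chern class therefore vanishes. ∎

For example, let $X=(\mathbb C^n\setminus0)/(z\sim2z)$ be a Hopf manifold. Let $Y_1,\dots,Y_N$ be the images of $N>n$ linear hyperplanes in general position, and suppose that $\sum(1-\beta_j)=n$. The $Y_j$ are linearly equivalent and $-K_X\sim nY_1$. Hence $(X,D)$ carries Chern–Ricci flat Gauduchon metrics with cone singularities.

## 8. Further comments

For $D=0$, section 2 gives another proof of the second order estimate of [STW] for the Gauduchon equation.

We have not addressed the uniqueness of $u$ in Theorem A, nor the Hölder continuity of $\omega$ in the sense of [Do]. It would also be natural to allow $X$ to have log terminal singularities. The reference form then degenerates on a resolution, and Lemma 3.1 no longer applies.
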